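\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\title[The nonlinear balance equations]{Existence and nonexistence theory for the nonlinear balance equations of rotating stratified flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\begin{abstract}
The nonlinear balance equations, which go back to Bolin and Charney, are a standard model for slow motions of the atmosphere and ocean. In isentropic coordinates, their limits of solvability are usually identified with three pointwise conditions derived formally by McWilliams, Yavneh, Cullen, and Gent. We decide whether these conditions guarantee a solution in a periodic box. We prove local well-posedness in Sobolev spaces for data of any size satisfying the conditions, provided that a certain nonlocal linear operator is injective. This last requirement follows from explicit pointwise bounds which allow Rossby numbers of order one, and it holds on an open and dense subset of the data satisfying the three conditions. However, it cannot be removed. We construct a smooth stratification and smooth data, satisfying all three conditions strictly, for which there is no strong solution on any time interval.
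\end{abstract}

\maketitle

\section{Introduction}

The balance equations were introduced in the work of Bolin, Charney, and Lorenz as a model which filters out gravity waves while remaining more accurate than quasi-geostrophic theory \cite{bolin}, \cite{charney}, \cite{lorenz}. We study their conservative form in isentropic coordinates \cite{GM84}, \cite{MYCG}. The independent variables are time $t,$ horizontal position $(x,y),$ and the label $z$ of an isentropic surface. We take $(x,y,z)\in\mathbb{T}^{3},$ with $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z},$ and we set the Coriolis parameter equal to one. The operators $\nabla,$ $\nabla^{\perp}=(-\partial_{y},\partial_{x}),$ $\dv,$ $\Delta,$ and $D^{2}$ always act in the horizontal variables only.

The model consists of the conservation laws
\begin{equation}\label{vorticity}
\partial_{t}A+\dv(Au)=0,\qquad A=1+\Delta\psi,
\end{equation}
\begin{equation}\label{mass}
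\partial_{t}\sigma+\dv(\sigma u)=0,\qquad \sigma=h(z)-\partial_{z}^{2}M,
\end{equation}
with velocity $u=\nabla^{\perp}\psi+\nabla\chi,$ together with the gradient wind balance
\begin{equation}\label{balance}
\Delta M=\Delta\psi+2\det D^{2}\psi.
\end{equation}
Here $A$ is the absolute vorticity, $\sigma$ is the thickness, and $M$ is the Montgomery potential. The mean thickness $h$ is a given smooth positive function, and $\psi,$ $\chi,$ and $M$ have zero horizontal mean. Initial data is specified for $\psi$ only. There is no evolution equation for $\chi;$ it must take whatever value keeps $A$ and $\sigma$ in balance.

McWilliams, Yavneh, Cullen, and Gent \cite{MYCG} (see also \cite{YSMG}) found that the operator which must be inverted to advance this system in time changes type upon violation of one of the conditions
\begin{equation}\label{three}
\sigma>0,\qquad A>0,\qquad A-S>0,
\end{equation}
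where $S=((\psi_{xx}-\psi_{yy})^{2}+4\psi_{xy}^{2})^{1/2}$ is the strain rate. These conditions have since served as the limits of time integrability of the model, and as a criterion for loss of balance in the ocean \cite{MMY}. Their derivation is formal, and it leaves open whether data satisfying \eqref{three} gives rise to a solution. To our knowledge no existence or uniqueness theorem has been proved for \eqref{vorticity}--\eqref{balance}, even for small data.

We show that the answer is positive for generic data, but negative in general. Under \eqref{three}, the equation for $\chi$ is a Fredholm equation of index zero. When its kernel is trivial, we prove existence, uniqueness, and continuous dependence, with no smallness assumption. The kernel is trivial on an open and dense set of data, and also whenever
\begin{equation}\label{simplePinching}
|\Delta\psi|+S<\tfrac12,\qquad|\sigma-h|<\tfrac12h.
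\end{equation}
On the other hand, we find smooth data satisfying \eqref{three} for which the equation for $\chi$ cannot be solved. The balance equations therefore have a fourth solvability condition, which is nonlocal and is not associated with a change of type.

There are existence theories for other balanced models, including the quasi-geostrophic equations \cite{BB94}, the semi-geostrophic equations \cite{benamouBrenier}, \cite{loeper}, and a family of variational shallow water models \cite{COV}. For stratified variational models, ellipticity of the balance relations under smallness assumptions is shown in \cite{OV}, \cite{OO}. For the balance equations themselves, consistent initial and boundary conditions were formulated in \cite{GM83}. Two features separate \eqref{vorticity}--\eqref{balance} from the models for which existence is known. First, the equation for $\chi$ combines vertical derivatives with the inverse of the horizontal Laplacian, and it appears to lose a derivative. Second, it involves a product of three positive operators which do not commute, so that it has no evident coercivity. We remove the first difficulty by exhibiting a cancellation. The second is the source of our counterexample.

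The paper is organized as follows. Section \ref{formulationSection} fixes notation and the notion of solution. In Section \ref{divergentSection} we study the equation for $\chi$ and reduce the system to one scalar conservation law. Section \ref{iterativeSection} introduces an iteration for this law. Our main results are Theorem \ref{existenceTheorem} in Section \ref{limitSection} (existence), Theorem \ref{uniquenessTheorem} in Section \ref{uniquenessSection} (uniqueness and continuous dependence), Theorem \ref{genericTheorem} in Section \ref{genericSection} (the data to which these apply), and Theorem \ref{nonexistenceTheorem} in Section \ref{nonexistenceSection} (nonexistence). We close with some remarks in Section \ref{discussionSection}.

\section{Formulation}\label{formulationSection}

Let $H_{0}^{r}$ be the space of real functions in $H^{r}(\mathbb{T}^{3})$ with zero horizontal mean; $r$ is always an integer. We write $\|\cdot\|_{r}$ for the norm of $H^{r}(\mathbb{T}^{3})$ and $|\cdot|_{r}$ for the norm of $H^{r}(\mathbb{T}^{2}).$ The operator $\Delta^{-1}$ acts on functions with zero horizontal mean. For a scalar or matrix coefficient $c$ we let $L_{c}=\dv(c\nabla\,\cdot\,).$ We define
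\[
N(f,g)=\Delta^{-1}(\cof D^{2}f:D^{2}g),\qquad E(u,g)=\Delta^{-1}\dv(u\Delta g),
\]
and $a=I+2\cof D^{2}\psi.$ The matrix $a$ is divergence free and has eigenvalues $A\pm S.$ The solution of \eqref{balance} and its derivative with respect to $\psi$ are
\begin{equation}\label{MFormula}
M(\psi)=\psi+N(\psi,\psi),\qquad M'(\psi)\phi=\phi+2N(\psi,\phi)=\Delta^{-1}L_{a}\phi.
\end{equation}

We write frequencies as $\xi=(\kappa,m),$ with $\kappa\in\mathbb{Z}^{2}\setminus\{0\}$ and $m\in\mathbb{Z}.$ We say that a multilinear Fourier multiplier has order $\nu\in\{0,1,2\}$ if its symbol is bounded by $C|\xi_{j}|^{\nu}\prod_{i\neq j}|\xi_{i}|^{3}$ whenever $\xi_{j}$ is the largest input frequency. Since $\sum|\xi|^{3}|\widehat{f}(\xi)|\leq C\|f\|_{5},$ Young's inequality shows that such a multiplier is bounded from a product of copies of $H_{0}^{r}$ into $H^{r-\nu},$ for every $r\geq5.$

The symbol of $N$ satisfies
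\begin{equation}\label{NSymbol}
\widehat{N}(\kappa,\kappa')=-\frac{(\kappa\times(\kappa+\kappa'))^{2}}{|\kappa+\kappa'|^{2}},\qquad|\widehat{N}(\kappa,\kappa')|\leq\min(|\kappa|,|\kappa'|)^{2},
\end{equation}
so $N$ has order zero. (A fraction with vanishing denominator is set equal to zero.) For $u=\nabla f$ or $u=\nabla^{\perp}f,$ we regard $E(u,g)$ as a multiplier in $(f,g).$ With $U=i\kappa_{0}$ or $U=i\kappa_{0}^{\perp},$ and with $\kappa=\kappa_{0}+\kappa_{1},$ its symbol is $\widehat{E}(\kappa_{0},\kappa_{1})=i(U\cdot\kappa)|\kappa_{1}|^{2}/|\kappa|^{2}.$ For $\kappa\neq0$ we have $|\kappa_{0}|\leq2|\kappa||\kappa_{1}|$ and $\big||\kappa_{1}|^{2}-|\kappa|^{2}\big|\leq|\kappa_{0}|(2|\kappa|+|\kappa_{0}|).$ Therefore
\begin{equation}\label{ESymbol}
|\widehat{E}(\kappa_{0},\kappa_{1})|\leq2|\kappa_{1}|^{3},\qquad|\widehat{E}(\kappa_{0},\kappa_{1})-iU\cdot(\kappa_{0}+\kappa_{1})|\leq3|\kappa_{0}|^{3},
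\end{equation}
and $E$ has order one.

In particular, if $\psi\in H_{0}^{5}$ then $a,$ $A,$ and $\sigma$ belong to $H^{3}\subset C^{1}.$ We call $\psi\in H_{0}^{5}$ \emph{admissible} if \eqref{three} holds on $\mathbb{T}^{3},$ that is, if $\sigma$ is positive and $a$ is positive definite. This is an open condition. By a \emph{solution} on $[0,T]$ we mean a pair $\psi,\chi\in C([0,T];H_{0}^{6})$ satisfying \eqref{vorticity}--\eqref{balance}. Equation \eqref{vorticity} may be written as
\begin{equation}\label{psiEquation}
\partial_{t}\psi=-\Delta^{-1}\dv(Au)=-\chi-E(u,\psi),
\end{equation}
so any solution has $\psi\in C^{1}([0,T];H_{0}^{5}).$

\section{Determining the divergent velocity, and a reduced problem}\label{divergentSection}

As in the classical derivation of the omega equation, we differentiate the balance condition in time. If \eqref{psiEquation} holds, then by \eqref{MFormula} the quantity $\partial_{t}\sigma+\dv(\sigma u)$ equals
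\[
\cG(\psi)u:=\partial_{z}^{2}\Delta^{-1}L_{a}\Delta^{-1}\dv(Au)+\dv(\sigma u).
\]
Thus, given \eqref{vorticity} and \eqref{balance}, equation \eqref{mass} is equivalent to
\begin{equation}\label{omega}
\cT(\psi)\chi=F(\psi),
\end{equation}
where $F(\psi)=-\cG(\psi)\nabla^{\perp}\psi$ and
\[
\cT(\psi)\chi=\cG(\psi)\nabla\chi=\partial_{z}^{2}(B\chi)+L_{\sigma}\chi,\qquad B=B(\psi)=\Delta^{-1}L_{a}\Delta^{-1}L_{A}.
\]
Each of the two terms in $\cG(\psi)u$ contains third derivatives of $\psi.$ The next lemma shows that these cancel.

\begin{lemma}\label{cancellationLemma}
For $r\geq5,$ the maps $F:H_{0}^{r}\to H_{0}^{r-2}$ and $\cT:H_{0}^{r}\to\mathcal{L}(H_{0}^{r},H_{0}^{r-2})$ are continuous polynomials.
\end{lemma}

\begin{proof}
Let $u=\nabla f$ or $u=\nabla^{\perp}f.$ By \eqref{MFormula},
\[
\cG(\psi)u=\partial_{z}^{2}M'(\psi)\Delta^{-1}\dv u+h\dv u+R_{1}(u,M)+\partial_{z}^{2}R_{2}(u,\psi,\psi),
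\]
where
\begin{align*}
R_{1}(u,g)&=\partial_{z}^{2}E(u,g)-\dv(u\,\partial_{z}^{2}g),\\
R_{2}(u,g_{1},g_{2})&=N(g_{1},E(u,g_{2}))+N(g_{2},E(u,g_{1}))-E(u,N(g_{1},g_{2})).
\end{align*}
Since $\Delta^{-1}\dv u$ is either $f$ or zero, it suffices to show that $R_{1}$ has order two and $R_{2}$ has order zero.

The symbol of $R_{1}$ is $-(m_{0}+m_{1})^{2}\widehat{E}(\kappa_{0},\kappa_{1})+im_{1}^{2}U\cdot(\kappa_{0}+\kappa_{1}).$ If $|\xi_{0}|\geq|\xi_{1}|,$ this is $O(|\xi_{0}|^{2}|\xi_{1}|^{3})$ by the first bound in \eqref{ESymbol}. If $|\xi_{1}|\geq|\xi_{0}|,$ it is $O(|\xi_{1}|^{2}|\xi_{0}|^{3})$ by the second bound, because $|(m_{0}+m_{1})^{2}-m_{1}^{2}|\leq3|\xi_{0}||\xi_{1}|.$

With $p=\kappa_{1}+\kappa_{2},$ the symbol of $R_{2}$ is
\[
\widehat{N}(\kappa_{1},\kappa_{0}+\kappa_{2})\widehat{E}(\kappa_{0},\kappa_{2})+\widehat{N}(\kappa_{2},\kappa_{0}+\kappa_{1})\widehat{E}(\kappa_{0},\kappa_{1})-\widehat{N}(\kappa_{2},\kappa_{1})\widehat{E}(\kappa_{0},p).
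\]
This is $O(|\kappa_{1}|^{3}|\kappa_{2}|^{3})$ by \eqref{NSymbol} and \eqref{ESymbol}. By symmetry, it remains to show that it is $O(|\kappa_{0}|^{3}|\kappa_{2}|^{3}).$ The first term is at most $|\kappa_{0}+\kappa_{2}||\kappa_{0}||\kappa_{2}|^{2}$ in size. By \eqref{ESymbol}, the other two sum to
\[
i(U\cdot p)\big(\widehat{N}(\kappa_{2},\kappa_{0}+\kappa_{1})-\widehat{N}(\kappa_{2},\kappa_{1})\big)+O(|\kappa_{0}|^{3}|\kappa_{2}|^{3}).
\]
For $p\neq0,$ the vectors $p/|p|$ and $(p+\kappa_{0})/|p+\kappa_{0}|$ differ by at most $2|\kappa_{0}|/|p|.$ By \eqref{NSymbol}, the difference in parentheses is then at most $4|\kappa_{2}|^{2}|\kappa_{0}|/|p|$ in size, which gives the bound.
\end{proof}

\subsection{Ellipticity}
We begin with an estimate on a single isentropic surface.

\begin{lemma}\label{levelLemma}
Let $a$ be a symmetric positive definite $C^{1}$ matrix field on $\mathbb{T}^{2},$ and let $\alpha_{1},\alpha_{2}$ be positive $C^{1}$ functions. Let $\chi\in H^{2}(\mathbb{T}^{2})$ have mean zero, and set $W=\Delta^{-1}L_{a}\Delta^{-1}L_{\alpha_{1}}\chi.$ Then $c|\chi|_{i}\leq|W|_{i}\leq C|\chi|_{i}$ for $i=0,1,2,$ and
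\[
\int_{\mathbb{T}^{2}}(L_{\alpha_{2}}\chi)\Delta W\geq c|\chi|_{2}^{2}-C|\chi|_{1}^{2}.
\]
The constants depend only on the $C^{1}$ norms and lower bounds of the coefficients.
\end{lemma}

\begin{proof}
On functions of mean zero, $L_{a}$ and $L_{\alpha_{1}}$ are isomorphisms from $H^{i}$ to $H^{i-2}.$ This is standard for $i=1,2,$ and follows by duality for $i=0.$ Hence $\chi,$ $W,$ and $\phi=\Delta^{-1}L_{\alpha_{1}}\chi$ have comparable norms. Up to errors bounded in $L^{2}$ by $C|\chi|_{1},$ we have $L_{\alpha_{2}}\chi=(\alpha_{2}/\alpha_{1})\Delta\phi$ and $\Delta W=a:D^{2}\phi.$ Two integrations by parts give
\[
\int\frac{\alpha_{2}}{\alpha_{1}}\Delta\phi\,(a:D^{2}\phi)=\sum_{i=1}^{2}\int\frac{\alpha_{2}}{\alpha_{1}}a\nabla\partial_{i}\phi\cdot\nabla\partial_{i}\phi+O(|\phi|_{1}|\phi|_{2}),
\]
and the inequality follows.
\end{proof}

Our evolution variable will be
\[
Q(\psi)=hA-\sigma=h\Delta\psi+\partial_{z}^{2}M(\psi).
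\]
For $r\geq5,$ this is a continuous polynomial from $H_{0}^{r}$ to $H_{0}^{r-2}.$

\begin{lemma}\label{fredholmLemma}
Let $r\geq5$ and let $\psi\in H_{0}^{r}$ be admissible. As operators from $H_{0}^{r}$ to $H_{0}^{r-2},$ $\cT(\psi)$ is Fredholm of index zero and $Q'(\psi)$ is invertible.
\end{lemma}

\begin{proof}
Both operators have the form $P\chi=\partial_{z}^{2}W+L_{\alpha_{2}}\chi,$ with $W=\widetilde{B}\chi$ as in Lemma \ref{levelLemma}. Here $(\alpha_{1},\alpha_{2})$ is $(A,\sigma)$ or $(1,h),$ respectively.

Suppose first that $\psi$ is smooth. We write $C_{0}$ for constants depending only on $r,$ $h,$ an upper bound for $\|\psi\|_{5},$ and lower bounds for $\sigma$ and $a.$ We write $C_{1}$ for constants which may depend on higher norms of $\psi.$ From
\begin{equation}\label{energyIdentity}
\int_{\mathbb{T}^{3}}(P\chi)\Delta W=\|\nabla\partial_{z}W\|_{0}^{2}+\int_{\mathbb{T}^{3}}(L_{\alpha_{2}}\chi)\Delta W
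\end{equation}
and Lemma \ref{levelLemma}, we find $\|D^{2}\chi\|_{0}\leq C_{0}(\|P\chi\|_{0}+\|\chi\|_{1}).$ Next,
\[
\widetilde{B}\partial_{z}^{2}\chi=P\chi-L_{\alpha_{2}}\chi-2(\partial_{z}\widetilde{B})\partial_{z}\chi-(\partial_{z}^{2}\widetilde{B})\chi,
\]
and the derivatives of $\widetilde{B}$ are bounded on $L^{2}$ by $C_{1}.$ Lemma \ref{levelLemma} with $i=0$ then gives $\|\chi\|_{2}\leq C_{0}\|P\chi\|_{0}+C_{1}\|\chi\|_{1}.$ We apply this to the derivatives of $\chi$ of order at most $r-2.$ Their commutators with $P$ are bounded from $H_{0}^{r-1}$ to $L^{2},$ so
\begin{equation}\label{apriori}
\|\chi\|_{r}\leq C_{0}\|P\chi\|_{r-2}+C_{1}\|\chi\|_{r-1}.
\end{equation}

For general $\psi\in H_{0}^{r},$ the constant $C_{0}$ is uniform over all nearby smooth states. By Lemma \ref{cancellationLemma} and the continuity of $Q',$ we may choose one of these whose operator is within $1/(2C_{0})$ of $P.$ Thus \eqref{apriori} holds for $\psi$ as well, with larger constants, and $P$ has finite-dimensional kernel and closed range. The index is constant along continuous paths of such operators \cite[Chapter IV]{katoBook}. We first increase $h$ by a large constant and then scale $\psi$ to zero. This preserves admissibility and ends at an operator $\partial_{z}^{2}+\widetilde{h}(z)\Delta$ with $\widetilde{h}>0,$ which is invertible. Hence the index is zero.

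Finally, suppose $Q'(\psi)\phi=0.$ Multiplying by $W=\Delta^{-1}L_{a}\phi$ gives $\int(\partial_{z}W)^{2}+\int ha\nabla\phi\cdot\nabla\phi=0,$ so $\phi=0.$
\end{proof}

We call $\psi$ \emph{nondegenerate} if it is admissible and $\cT(\psi)$ is injective on $H_{0}^{5}.$ By Lemmas \ref{cancellationLemma} and \ref{fredholmLemma}, this is an open condition in $H_{0}^{5}.$ If in addition $\psi\in H_{0}^{r},$ then $\cT(\psi):H_{0}^{r}\to H_{0}^{r-2}$ is invertible.

\subsection{The reduced problem}
Fix $r\geq6$ and a nondegenerate $\psi_{0}\in H_{0}^{r}.$ Let $\cO$ be the closed ball of radius $\delta$ about $q_{0}=Q(\psi_{0})$ in $H_{0}^{r-2}.$ We apply the inverse function theorem to $Q$ at $\psi_{0},$ both in $H_{0}^{5}$ and in $H_{0}^{r}.$ For small $\delta$ the two local inverses agree on $\cO$ and take nondegenerate values. We call the inverse $\Psi,$ and we set
\[
X(q)=\cT(\Psi(q))^{-1}F(\Psi(q)),\qquad V(q)=\nabla^{\perp}\Psi(q)+\nabla X(q).
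\]
The maps $\Psi$ and $X$ are smooth near $q_{0}$ at both levels of regularity. After decreasing $\delta,$ there is therefore $K$ such that for all $q,\widetilde{q}\in\cO,$
\begin{equation}\label{VBounds}
\|V(q)\|_{r-1}\leq K,\qquad\|V(q)-V(\widetilde{q})\|_{i+1}\leq K\|q-\widetilde{q}\|_{i},\quad i\in\{3,r-2\}.
\end{equation}

\begin{lemma}\label{reductionLemma}
Let $q\in C([0,T];\cO).$ Then $(\Psi(q),X(q))$ is a solution of \eqref{vorticity}--\eqref{balance} if and only if
\begin{equation}\label{reduced}
\partial_{t}q+\dv(qV(q))=0.
\end{equation}
\end{lemma}

\begin{proof}
Since $h$ depends only on $z,$ equations \eqref{vorticity} and \eqref{mass} imply \eqref{reduced}. Conversely, if \eqref{reduced} holds then $q\in C^{1}([0,T];H_{0}^{3}).$ With $\psi=\Psi(q)$ and $u=V(q),$ we have $Q'(\psi)\partial_{t}\psi=-\dv(qu).$ Since $\cG(\psi)u=0,$ we also have
\[
Q'(\psi)\big(-\Delta^{-1}\dv(Au)\big)=-h\dv(Au)+\dv(\sigma u)=-\dv(qu).
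\]
As $Q'(\psi)$ is injective, \eqref{psiEquation} holds. Equation \eqref{omega} holds by the definition of $X.$
\end{proof}

\section{Iterative scheme}\label{iterativeSection}

We use the following standard facts about linear transport equations; see \cite[Chapter 3]{BCD}. Suppose $\|v(t)\|_{r-1}\leq K$ on $[0,T].$ For data in $H^{r-2}$ and $f\in L^{1}([0,T];H^{r-2}),$ the equation $\partial_{t}q+\dv(qv)=f$ has a solution in $C([0,T];H^{r-2}),$ and it is unique among bounded solutions. For $i\in\{3,r-2\},$ solutions satisfy
\begin{equation}\label{linearEstimate}
\|q(t)\|_{i}\leq e^{CKt}\Big(\|q(0)\|_{i}+\int_{0}^{t}\|f(t')\|_{i}\,dt'\Big)
\end{equation}
whenever the right-hand side is finite.

Let $q_{in}\in H_{0}^{r-2}$ satisfy $\|q_{in}-q_{0}\|_{r-2}\leq\delta/8.$ We set $q^{0}(t)=q_{in}$ and define $q^{n+1}$ by
\begin{equation}\label{iteration}
\partial_{t}q^{n+1}+\dv(q^{n+1}V(q^{n}))=0,\qquad q^{n+1}(0)=q_{in}.
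\end{equation}

\begin{lemma}\label{iterateLemma}
There is $T>0,$ independent of $q_{in}$ and $n,$ such that all the iterates belong to $C([0,T];\cO)$ and
\[
\sup_{[0,T]}\|q^{n+1}-q^{n}\|_{3}\leq\frac12\sup_{[0,T]}\|q^{n}-q^{n-1}\|_{3}.
\]
\end{lemma}

\begin{proof}
Fix a smooth $q_{\flat}$ with $\|q_{\flat}-q_{0}\|_{r-2}\leq\delta/8.$ Assume $q^{n}\in C([0,T];\cO).$ Then $q^{n+1}$ exists and has zero horizontal mean. Applying \eqref{linearEstimate} to $q^{n+1}-q_{\flat}$ gives
\[
\|q^{n+1}(t)-q_{\flat}\|_{r-2}\leq e^{CKT}\big(\delta/4+CKT\|q_{\flat}\|_{r-1}\big).
\]
For small $T$ this is at most $\delta/2,$ which closes the induction. The difference $q^{n+1}-q^{n}$ solves the linear equation with velocity $V(q^{n}),$ zero data, and forcing $-\dv(q^{n}(V(q^{n})-V(q^{n-1}))).$ By \eqref{VBounds}, the forcing is bounded in $H^{3}$ by $CK\|q^{n}\|_{4}\|q^{n}-q^{n-1}\|_{3}.$ Since $r-2\geq4,$ the contraction estimate follows from \eqref{linearEstimate} after decreasing $T.$
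\end{proof}

\section{Passage to the limit}\label{limitSection}

\begin{theorem}\label{existenceTheorem}
Let $h$ be smooth and positive, let $r\geq6,$ and let $\psi_{0}\in H_{0}^{r}$ be nondegenerate. There are $T>0$ and a neighborhood of $\psi_{0}$ in $H_{0}^{r}$ such that each element of this neighborhood is the initial value of a solution of \eqref{vorticity}--\eqref{balance} with $\psi,\chi\in C([0,T];H_{0}^{r}).$ The state $\psi(t)$ is nondegenerate for all $t\in[0,T].$
\end{theorem}

\begin{proof}
We take the neighborhood to consist of the states $\Psi(q_{in}).$ By Lemma \ref{iterateLemma}, the iterates converge in $C([0,T];H^{3})$ to a limit $q,$ which takes values in $\cO$ by weak compactness. By \eqref{VBounds}, $V(q^{n})$ converges to $V(q)$ in $C([0,T];H^{4}).$ We may thus pass to the limit in \eqref{iteration} and obtain \eqref{reduced}. We now regard \eqref{reduced} as a linear equation whose velocity is bounded in $H^{r-1},$ and conclude that $q\in C([0,T];H^{r-2}).$ Lemma \ref{reductionLemma} completes the proof.
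\end{proof}

\begin{remark}
The existence time is uniform on compact sets of nondegenerate data. The solution can therefore be continued for as long as it remains in a compact subset of the nondegenerate states in $H_{0}^{r}.$
\end{remark}

\section{Uniqueness}\label{uniquenessSection}

\begin{theorem}\label{uniquenessTheorem}
Let $(\psi,\chi)$ be a solution on $[0,T]$ with $\psi(t)$ nondegenerate for every $t.$ Then it is the only solution on $[0,T]$ with initial value $\psi(0).$ Moreover, the solutions of Theorem \ref{existenceTheorem} depend continuously in $C([0,T];H_{0}^{r})^{2}$ on their data in $H_{0}^{r}.$
\end{theorem}

\begin{proof}
Let $q,\widetilde{q}\in C([0,T];\cO)$ solve \eqref{reduced}. The difference estimate in the proof of Lemma \ref{iterateLemma} and Gronwall's inequality give
\begin{equation}\label{lowLipschitz}
\|q(t)-\widetilde{q}(t)\|_{3}\leq C\|q(0)-\widetilde{q}(0)\|_{3}.
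\end{equation}
Suppose that a second solution agrees with $\psi$ up to a time $t_{0}<T.$ We construct the reduced problem about $\psi(t_{0}),$ with $r=6.$ For a short time after $t_{0},$ both stream functions lie in $\Psi(\cO)$ and both potentials $\chi$ are determined by \eqref{omega}. By Lemma \ref{reductionLemma} and \eqref{lowLipschitz}, the solutions agree beyond $t_{0}.$ This proves uniqueness.

For continuity we use an argument going back to Kato \cite{kato75}. Let $\widetilde{q}(0)\to q(0)$ in $H^{r-2}.$ By \eqref{lowLipschitz} and \eqref{VBounds}, $\widetilde{u}=V(\widetilde{q})$ tends to $u=V(q)$ in $C([0,T];C^{1}).$ Any derivative $w$ of $q$ of order $r-2$ satisfies $\partial_{t}w+u\cdot\nabla w=Z(u,q),$ where $Z$ is bilinear and bounded from $H^{r-1}\times H^{r-2}$ to $L^{2}.$ Let $\widetilde{w}$ be the same derivative of $\widetilde{q},$ and let $w^{*}$ solve
\[
\partial_{t}w^{*}+\widetilde{u}\cdot\nabla w^{*}=Z(u,q),\qquad w^{*}(0)=w(0).
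\]
Approximating the fixed data and forcing by smooth functions shows that $w^{*}\to w$ in $C([0,T];L^{2}).$ The $L^{2}$ estimate for $\widetilde{w}-w^{*},$ together with \eqref{VBounds}, then gives
\[
\|\widetilde{q}(t)-q(t)\|_{r-2}\leq o(1)+C\int_{0}^{t}\|\widetilde{q}-q\|_{r-2}\,dt'.
\]
We conclude by Gronwall's inequality and the continuity of $\Psi$ and $X.$
\end{proof}

\section{Nondegenerate data}\label{genericSection}

\begin{theorem}\label{genericTheorem}
Let $h$ be smooth and positive.

(i) An admissible state is nondegenerate if, for each $z,$
\[
\max\sigma<3\min\sigma,\qquad\max(A+S)<3\min(A-S),
\]
where the extrema are taken over $(x,y).$ In particular, every $\psi\in H_{0}^{5}$ satisfying \eqref{simplePinching} is nondegenerate.

(ii) For every $r\geq5,$ the nondegenerate states are open and dense among the admissible states in $H_{0}^{r}.$
\end{theorem}

\begin{proof}
For (i) we use the notion of the angle of an operator \cite{gustafson}. Let $\Pi=\nabla\Delta^{-1}\dv$ be the orthogonal projection onto gradient fields in $L^{2}(\mathbb{T}^{2}).$ Suppose a symmetric matrix field $c$ has its eigenvalues in $[c_{-},c_{+}],$ with $0<c_{+}<3c_{-},$ and let $\bar{c}=(c_{-}+c_{+})/2.$ For a nonzero gradient field $g$ we have $|\Pi cg-\bar{c}g|_{0}<\bar{c}|g|_{0}/2.$ Hence $\Pi cg$ makes an angle less than $\pi/6$ with $g.$

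This applies to each of $\sigma,$ $A,$ and $a.$ If $W=B\chi,$ then $\nabla W=\Pi a\Pi A\nabla\chi.$ On any level where $\nabla\chi\neq0,$ the angle between $\nabla W$ and $\Pi\sigma\nabla\chi$ is therefore less than $\pi/2.$ The identity
\[
-\int_{\mathbb{T}^{3}}W\,\cT(\psi)\chi=\int_{\mathbb{T}^{3}}(\partial_{z}W)^{2}+\int_{\mathbb{T}^{3}}\Pi\sigma\nabla\chi\cdot\nabla W
\]
now shows that $\cT(\psi)$ is injective.

For (ii), only density remains, and it suffices to approximate a smooth admissible $\psi.$ We use the solvability of the periodic Monge--Amp\`ere equation \cite{li}: if $f$ is smooth and positive on $\mathbb{T}^{2}$ with mean one, there is a unique smooth $\phi$ of mean zero such that $I+2D^{2}\phi$ is positive definite and has determinant $f.$ The linearized equation is invertible on functions of mean zero. By the implicit function theorem, $f\mapsto\phi$ is therefore real analytic from $H^{i}(\mathbb{T}^{2})$ to $H^{i+2}(\mathbb{T}^{2})$ near each such $f,$ for all $i\geq3.$

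Equation \eqref{balance} says that $\det(I+2D^{2}\psi)=1+2\Delta M.$ For $\tau\in[0,1]$ and each $z,$ let $\psi_{\tau}$ be the solution corresponding to $f=1+2\tau\Delta M>0.$ Then $\tau\mapsto\psi_{\tau}$ is an analytic curve in $H_{0}^{r}$ from $0$ to $\psi.$ Its Montgomery potential is $\tau M,$ so its thickness is $(1-\tau)h+\tau\sigma>0,$ and it consists of admissible states. Thus $\cT(\psi_{\tau})$ is an analytic family of Fredholm operators which is invertible at $\tau=0.$ By the analytic Fredholm theorem, it is invertible for all but finitely many $\tau\in[0,1].$ Letting $\tau\to1$ proves (ii).
\end{proof}

\section{Nonexistence}\label{nonexistenceSection}

\begin{theorem}\label{nonexistenceTheorem}
There exist a smooth positive $h$ and a smooth admissible $\psi_{*}$ such that $\cT(\psi_{*})\chi=F(\psi_{*})$ has no solution $\chi\in H_{0}^{5}.$ Consequently, for every $T>0,$ the system \eqref{vorticity}--\eqref{balance} has no solution on $[0,T]$ with $\psi(0)=\psi_{*}.$
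\end{theorem}

The state $\psi_{*}$ will be a small perturbation of a steady parallel flow. This flow is close to one with two layers, the first carrying two thin cyclonic shear zones and the second carrying one, located between the other two. We compute a determinant in the limit where the shear zones are vortex sheets, and we show that its change of sign persists in the smooth problem.

\subsection{The parallel flows}
Let $\eta$ be a smooth even probability density supported in $[-1,1],$ and write $\eta_{\varepsilon}=\varepsilon^{-1}\eta(\cdot/\varepsilon).$ Let $d=1/4,$ let $k$ be a large integer, and let $Y=ky,$ so that $Y\in\mathbb{R}/2\pi k\mathbb{Z}.$ We define probability densities in $Y$ by
\[
\rho_{2}=\frac1k\sum_{i=k+1}^{2k}\eta_{2^{-i}},\qquad\rho_{1}=\frac12\big(\rho_{2}(\cdot-d)+\rho_{2}(\cdot+d)\big).
\]
The average over many scales will be used to control high frequencies. For $l=1,2,$ let $\psi_{l}(y)$ be the function of mean zero with
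\[
\partial_{y}^{2}\psi_{l}=k\rho_{l}(ky)-\frac{1}{2\pi}.
\]
The function $\partial_{y}(\psi_{2}-\psi_{1})$ is bounded by one and vanishes for $1\leq|Y|\leq\pi k.$ On any fixed compact subset of $\{0<|Y|<d\},$ it equals $\frac12\sgn Y$ once $k$ is large. Given a parameter $s>0,$ we set $\sigma_{1}=s+\psi_{1}-\psi_{2}$ and $\sigma_{2}=s+\psi_{2}-\psi_{1}.$ Then
\begin{equation}\label{sigmaClose}
|\sigma_{l}-s|+|\partial_{Y}\sigma_{l}|\leq C/k.
\end{equation}

Let $z_{1}=0$ and $z_{2}=\pi,$ and let $\beta(z)=|z|/\pi$ on $[-\pi,\pi],$ so that $\beta''=\frac2\pi(\delta_{z_{1}}-\delta_{z_{2}})$ on $\mathbb{T}.$ For $0<\varepsilon<1$ we define
\begin{equation}\label{baseState}
\bar{\psi}=\psi_{1}+(\eta_{\varepsilon}*\beta)(\psi_{2}-\psi_{1}),\qquad h=\varepsilon+\frac{2s}{\pi}\sum_{l=1}^{2}\eta_{\varepsilon}(z-z_{l}).
\end{equation}
Since $\bar{\psi}$ is independent of $x,$ we have $M(\bar{\psi})=\bar{\psi}$ and $F(\bar{\psi})=0,$ and
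\[
\bar{a}=\mathrm{diag}(1+2\partial_{y}^{2}\bar{\psi},\,1)\geq\Big(1-\frac1\pi\Big)I,\qquad\bar{\sigma}=\varepsilon+\frac2\pi\sum_{l=1}^{2}\sigma_{l}\,\eta_{\varepsilon}(z-z_{l}).
\]
We will keep $s$ in a fixed interval $[s_{-},s_{+}]\subset(0,\infty).$ Then $\bar{\psi}$ is admissible for all large $k.$

We will consider three homogeneous linear problems depending on $s.$ In each, the unknown consists of a function and a real number $\lambda,$ and a linear functional $\ell$ of the function is specified. We say that such a problem has property (P) if
\begin{quote}
for every $s\in[s_{-},s_{+}],$ each nonzero solution has $\ell\neq0;$ moreover $\lambda/\ell>0$ if $s=s_{-},$ and $\lambda/\ell<0$ if $s=s_{+}.$
\end{quote}
This property is inherited from a limit in the following sense. Suppose that for a sequence of problems, any sequence of nonzero solutions has a subsequence which, after normalization, converges together with $s,$ $\lambda,$ and $\ell$ to a nonzero solution of a problem with property (P). Then all but finitely many of the problems have property (P), since a violation would pass to the limit.

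\subsection{Vortex sheets}
For an integer $j\geq1,$ let $D_{j}=j^{2}-\partial_{Y}^{2}$ on $\mathbb{R}.$ Its Green's function is $G_{j}=e^{-j|Y|}/(2j),$ and we set $G_{j}'(0)=0.$ For a probability measure $\rho$ and $\chi\in H^{2},$ we define
\begin{equation}\label{sheetOperators}
\Phi_{\rho}\chi=j^{2}G_{j}*(\rho\chi)-G_{j}'*(\rho\chi'),\qquad\cB_{\rho}\chi=2j^{2}G_{j}*(\rho\,\Phi_{\rho}\chi).
\end{equation}
Let $\rho_{1}^{\infty}=\frac12(\delta_{d}+\delta_{-d})$ and $\rho_{2}^{\infty}=\delta_{0}.$ Our first problem, for $w\in L^{2}(\mathbb{R}),$ is
\begin{equation}\label{sheetProblem}
sw+(\cB_{\rho_{1}^{\infty}}+\cB_{\rho_{2}^{\infty}})\chi=0,\qquad\chi=D_{j}^{-1}(w+\lambda b).
\end{equation}

\begin{lemma}\label{sheetLemma}
If $j\geq2,$ $s>0,$ and $\lambda=0,$ then \eqref{sheetProblem} implies $w=0.$ There are numbers $0<s_{-}<s_{+},$ an even function $b\in C_{c}^{\infty}(\{0<|Y|<d\}),$ and $\vartheta\in C_{c}^{\infty}(\mathbb{R})$ such that \eqref{sheetProblem} with $j=1$ and $\ell(w)=\int w\vartheta$ has property (P).
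\end{lemma}

\begin{proof}
The change of variables $Y\mapsto jY$ turns \eqref{sheetProblem} with $\lambda=0$ into the same problem with $j=1$ and with $d$ replaced by $jd.$ We therefore take $j=1$ and allow any $d>0.$ Write $G=G_{1}$ and $\theta=e^{-2d},$ and note that $G*G=\Gamma:=\frac14(1+|Y|)e^{-|Y|}.$ From \eqref{sheetOperators},
\[
\cB_{\rho_{2}^{\infty}}\chi=\chi(0)G,\qquad\cB_{\rho_{1}^{\infty}}\chi=\frac14\sum_{\pm}\big(\chi(\pm d)+\theta\chi(\mp d)\pm\theta\chi'(\mp d)\big)G(\cdot\mp d).
\]
Thus $w$ is a combination of $G$ and $G(\cdot\mp d),$ and its even and odd parts decouple.

If the odd part is $c(G(\cdot-d)-G(\cdot+d)),$ then
\[
c\big(4s+(1-\theta)(\Gamma(0)-\Gamma(2d))-\theta\Gamma'(2d)\big)=0.
\]
All three terms in the parentheses are positive, so $c=0.$

Write the even part as $c_{0}G+c_{1}(G(\cdot-d)+G(\cdot+d)).$ With $\Lambda(\chi)=(1+\theta)\chi(d)-\theta\chi'(d),$ the equations are $sc_{0}+\chi(0)=0$ and $4sc_{1}+\Lambda(\chi)=0.$ For even $b$ supported in $(-d,d),$ we have
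\[
(G*b)(0)=\int_{0}^{d}e^{-Y}b\,dY,\qquad\Lambda(G*b)=(1+2\theta)e^{-d}\int_{0}^{d}b\cosh Y\,dY.
\]
We choose $b$ so that these equal $0$ and $1/4,$ respectively. The equations become
\begin{equation}\label{twoByTwo}
(1+4s)c_{0}+\gamma_{12}c_{1}=0,\qquad\gamma_{21}c_{0}+(\gamma_{22}+16s)c_{1}+\lambda=0,
\end{equation}
where
\begin{gather*}
\gamma_{12}=2(1+d)e^{-d},\qquad\gamma_{21}=(1+d+(1+2d)\theta)e^{-d},\\
\gamma_{22}=1+2(1+d)\theta+(1+4d)\theta^{2}.
\end{gather*}
The determinant $\mathcal{D}(s)=(1+4s)(\gamma_{22}+16s)-\gamma_{12}\gamma_{21}$ increases to infinity with $s,$ and
\[
\mathcal{D}(0)=1-2d(1+d)e^{-2d}-(1+2d+4d^{2})e^{-4d}.
\]
For $d\geq1/2,$ the two subtracted terms are at most $(1+\sqrt2)e^{-\sqrt2}<0.59$ and $3e^{-2}<0.41.$ Hence $\mathcal{D}(s)>0,$ which proves the assertion for $j\geq2.$ For $d=1/4,$ using $e^{-1/2}>0.6,$ we find instead
\[
\mathcal{D}(0)=1-\tfrac58e^{-1/2}-\tfrac74e^{-1}<0.
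\]
We choose $s_{\pm}$ with $\mathcal{D}(s_{-})<0<\mathcal{D}(s_{+}).$ We take $\vartheta=D_{1}\vartheta_{0},$ where $\vartheta_{0}\in C_{c}^{\infty}$ equals one at $d$ and vanishes at $0$ and $-d.$ Then $\ell(w)=c_{1}.$ By \eqref{twoByTwo}, $c_{0}$ is a multiple of $c_{1}$ and $\lambda=-\mathcal{D}(s)c_{1}/(1+4s).$ This gives (P).
\end{proof}

\subsection{Two layers}
Consider functions in $L^{2}(\mathbb{T}^{2})$ of the form $w=\sum_{j\geq1}w_{j}(Y)\sin jkx.$ With $B_{l}=B(\psi_{l}),$ our second problem is
\begin{equation}\label{layerProblem}
w+\cK\big(w+\lambda b(Y)\sin kx\big)=0,\qquad\cK=-B_{1}L_{\sigma_{1}}^{-1}-B_{2}L_{\sigma_{2}}^{-1},
\end{equation}
with the functional $\ell(w)=\int w_{1}\vartheta\,dY.$

\begin{lemma}\label{layerLemma}
For all large $k,$ problem \eqref{layerProblem} has property (P).
\end{lemma}

\begin{proof}
The modes $j$ decouple. In this proof $D_{j},$ $G_{j},$ and \eqref{sheetOperators} refer to the circle $\mathbb{R}/2\pi k\mathbb{Z},$ and $\|\cdot\|$ is the $L^{2}$ norm in $Y.$ Constants are independent of $j,$ $k,$ and $s\in[s_{-},s_{+}].$

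We first expand $\cK.$ For $|Y|\leq\pi k$ we have $j|G_{j}|+|G_{j}'|\leq Ce^{-j|Y|}.$ If $\|g\|=1$ and $\chi=D_{j}^{-1}g,$ it follows that
\begin{equation}\label{chiBounds}
j^{2}\|\chi\|+j\|\chi'\|+\|\chi''\|+j^{3/2}\|\chi\|_{L^{\infty}}+j^{1/2}\|\chi'\|_{L^{\infty}}\leq C.
\end{equation}
For any probability density $\rho$ we then have
\[
j\|\Phi_{\rho}\chi\|+j^{1/2}\|\Phi_{\rho}\chi\|_{L^{\infty}}\leq C,\qquad\|j^{2}G_{j}*(\rho f)\|\leq Cj^{1/2}\|f\|_{L^{\infty}}.
\]
On the $j$-th mode, the definition of $B$ gives
\[
B_{l}=\Big(I-\frac{j^{2}}{\pi}D_{j}^{-1}+2kj^{2}D_{j}^{-1}\rho_{l}\Big)\Big(\Big(1-\frac{1}{2\pi}\Big)I+k\Phi_{\rho_{l}}\Big).
\]
The preceding bounds show that $\|\cB_{\rho_{l}}\chi\|\leq C$ and $\|k^{-2}B_{l}\chi-\cB_{\rho_{l}}\chi\|\leq C/k.$ By \eqref{sigmaClose}, we also have $-k^{-2}L_{\sigma_{l}}D_{j}^{-1}=sI+O(1/k)$ on $L^{2}.$ Therefore, in operator norm on $L^{2},$
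\begin{equation}\label{KExpansion}
\cK=s^{-1}(\cB_{\rho_{1}}+\cB_{\rho_{2}})D_{j}^{-1}+O(1/k).
\end{equation}

Next we treat large $j.$ We have $\int g\,\cB_{\rho}\chi=2j^{2}\int\rho\chi\,\Phi_{\rho}\chi.$ Convolution with $G_{j}$ is a positive operator and $G_{j}'$ is odd, so this quantity is at least
\[
-j^{2}\iint G_{j}'(Y-Y')\big(\chi(Y)\chi'(Y')-\chi(Y')\chi'(Y)\big)\rho(Y)\rho(Y')\,dYdY'.
\]
By \eqref{chiBounds}, the difference in parentheses is bounded by $Cj^{-3/2}|Y-Y'|^{1/2}.$ With $\zeta(t)=t^{1/2}e^{-t},$ we obtain
\begin{equation}\label{almostPositive}
\int g\,\cB_{\rho}\chi\geq-C\iint\zeta(j|Y-Y'|)\rho(Y)\rho(Y')\,dYdY'.
\end{equation}
For $i\leq i',$ the integral of $\zeta(j|Y-Y'|)$ against $\eta_{2^{-i}}(Y)\eta_{2^{-i'}}(Y')$ is at most $C\min\{(j2^{-i})^{1/2},2^{i}/j\}.$ The sum of this bound over $i$ is at most $C.$ Hence the double integral in \eqref{almostPositive} is at most $C/k$ for $\rho_{2},$ and at most $C/k+Ce^{-jd}$ for $\rho_{1}.$ By \eqref{KExpansion}, there is $J$ such that $\int g(I+\cK)g\geq1/2$ for all $j\geq J$ and all large $k.$ These modes of $w$ therefore vanish.

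Finally, fix $j<J.$ Consider solutions of the $j$-th equation along a sequence $k\to\infty,$ normalized by $\|w_{j}\|+|\lambda|=1,$ where we put $\lambda=0$ if $j\geq2.$ By \eqref{chiBounds}, we may pass to a subsequence along which $s$ and $\lambda$ converge and $\chi=D_{j}^{-1}(w_{j}+\lambda b)$ converges in $C^{1}([-1,1]).$ The measures $\rho_{l}\Phi_{\rho_{l}}\chi$ then converge weakly to the corresponding measures for $\rho_{l}^{\infty}$ on the line. Indeed, the only point to check is the interaction of one bump with itself through $G_{j}'.$ This tends to zero, because $G_{j}'$ is bounded and $\iint G_{j}'(Y-Y')\rho_{2}(Y)\rho_{2}(Y')=0.$

By \eqref{KExpansion} and \eqref{sheetOperators}, the functions $w_{j},$ extended by zero outside $[-\pi k,\pi k],$ now converge strongly in $L^{2}(\mathbb{R}).$ The limit is a nonzero solution of \eqref{sheetProblem}. By Lemma \ref{sheetLemma} this is impossible for $2\leq j<J,$ and for $j=1$ property (P) is inherited from the limit.
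\end{proof}

\subsection{Smooth stratification}
We now fix a large $k.$ Let $\cX^{r}$ be the subspace of $H_{0}^{r}$ consisting of functions which are odd and $2\pi/k$-periodic in $x.$ If $\psi$ is even and $2\pi/k$-periodic in $x,$ then $\cT(\psi)$ commutes with the corresponding reflection and translation, and $F(\psi)\in\cX^{3}.$ If $\psi$ is also admissible, then $\cT(\psi):\cX^{5}\to\cX^{3}$ has index zero, since the path in the proof of Lemma \ref{fredholmLemma} preserves these symmetries.

For $1<z<2$ we have $\bar{\sigma}=\varepsilon$ and $\bar{\psi}=\psi_{1}+z(\psi_{2}-\psi_{1})/\pi.$ We will perturb $\bar{\psi}$ in this region. Choose $\gamma\in C_{c}^{\infty}((1,2))$ with integral one, and set
\[
\mu=-\frac{2\pi}{k}\sgn(Y)b(Y)\gamma(z)\cos kx,\qquad\phi=L_{\bar{a}}^{-1}\Delta\mu,\qquad F_{1}=F'(\bar{\psi})\phi.
\]
These functions are smooth and independent of $\varepsilon$ and $s.$ Since $M'(\bar{\psi})\phi=\mu,$ we have $F_{1}=\partial_{z}^{2}R-\partial_{y}\bar{\psi}\,\partial_{x}\partial_{z}^{2}\mu,$ for a smooth $R$ supported in $1<z<2.$ Integrating by parts in $z,$ and recalling that $\partial_{y}(\psi_{2}-\psi_{1})=\frac12\sgn Y$ on the support of $b,$ we find
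\begin{equation}\label{moments}
\int_{\mathbb{T}}F_{1}\,dz=0,\qquad\int_{\mathbb{T}}\beta F_{1}\,dz=-\frac2\pi b(Y)\sin kx.
\end{equation}
Our third problem is
\begin{equation}\label{smoothProblem}
\cT(\bar{\psi})\chi=\lambda F_{1},\qquad\chi\in\cX^{5},
\end{equation}
with the functional $\bar{\ell}(\chi)=\ell(W(z_{1})-W(z_{2})),$ where $W=B(\bar{\psi})\chi.$

\begin{lemma}\label{smoothLemma}
For all small $\varepsilon,$ problem \eqref{smoothProblem} has property (P).
\end{lemma}

\begin{proof}
Consider nonzero solutions along a sequence $\varepsilon\to0,$ normalized by $\sup_{z}|W(z)|_{1}+|\lambda|=1.$ Let $\omega_{\varepsilon}=\varepsilon+\sum_{l}\eta_{\varepsilon}(z-z_{l}).$ We use \eqref{energyIdentity} and apply Lemma \ref{levelLemma} with $\alpha_{2}=1,$ $\sigma_{1},$ and $\sigma_{2}.$ This gives
\begin{equation}\label{uniformEnergy}
\|\nabla\partial_{z}W\|_{0}^{2}+c\int_{\mathbb{T}}\omega_{\varepsilon}|\chi|_{2}^{2}\,dz\leq C\int_{\mathbb{T}}\omega_{\varepsilon}|W|_{1}^{2}\,dz+C|\lambda|,
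\end{equation}
with constants independent of $\varepsilon$ and $s.$ The right-hand side is bounded. Hence $W$ is bounded in $C^{1/2}(\mathbb{T};H^{1}(\mathbb{T}^{2})),$ and the averages $\int\eta_{\varepsilon}(z-z_{l})\chi\,dz$ are bounded in $H^{2}(\mathbb{T}^{2}).$

We pass to a subsequence along which $s$ and $\lambda$ converge, and along which these averages converge in $H^{1}$ to functions $\chi_{l}\in H^{2}.$ For $|z-z_{l}|\leq\varepsilon,$ the operator $B(\bar{\psi}(z))-B_{l}$ has norm $O(\varepsilon)$ on $H^{1}.$ Together with the H\"older bound, this shows that $W(z_{l})\to B_{l}\chi_{l}$ in $H^{1}.$

Set $w=B_{1}\chi_{1}-B_{2}\chi_{2}.$ We integrate \eqref{smoothProblem} in $z$ against $1$ and against $\beta,$ and pass to the limit using \eqref{moments}. The result is
\[
L_{\sigma_{1}}\chi_{1}+L_{\sigma_{2}}\chi_{2}=0,\qquad w+L_{\sigma_{2}}\chi_{2}=-\lambda b(Y)\sin kx.
\]
Solving for $\chi_{1}$ and $\chi_{2}$ shows that $(w,\lambda)$ satisfies \eqref{layerProblem}. We also have $\bar{\ell}(\chi)\to\ell(w).$

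If this limit were zero, then $\chi_{1}=\chi_{2}=0,$ so $W(z_{l})\to0$ in $H^{1}.$ By the H\"older bound, the right-hand side of \eqref{uniformEnergy} would tend to zero. Then $\sup_{z}|W(z)|_{1}\to0,$ contradicting the normalization. Thus the limit is nonzero, and (P) is inherited from Lemma \ref{layerLemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonexistenceTheorem}]
Fix $\varepsilon$ as in Lemma \ref{smoothLemma}, and let $\psi_{*}=\bar{\psi}+\tau\phi.$ This state is smooth, and it is even and $2\pi/k$-periodic in $x.$ For small $\tau>0$ it is admissible for every $s\in[s_{-},s_{+}].$ Consider the operators
\[
\mathcal{M}_{\tau,s}(\chi,\lambda)=\big(\cT(\psi_{*})\chi-\lambda\tau^{-1}F(\psi_{*}),\ \bar{\ell}(\chi)\big)
\]
from $\cX^{5}\times\mathbb{R}$ to $\cX^{3}\times\mathbb{R};$ they depend continuously on $s$ through $h.$ Since $F(\bar{\psi})=0,$ as $\tau\to0$ they converge in norm, uniformly in $s,$ to
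\[
\mathcal{M}_{0,s}(\chi,\lambda)=\big(\cT(\bar{\psi})\chi-\lambda F_{1},\ \bar{\ell}(\chi)\big).
\]
This operator has index zero and is injective by (P), so it is invertible. Again by (P), the $\lambda$-component of $\mathcal{M}_{0,s}^{-1}(0,1)$ has opposite signs at $s_{-}$ and $s_{+}.$ Both statements persist for a small $\tau>0,$ which we now fix.

By continuity, there is $s$ for which $\mathcal{M}_{\tau,s}^{-1}(0,1)=(\chi_{*},0).$ We take $h$ as in \eqref{baseState} with this value of $s.$ Then $\chi_{*}\neq0$ and $\cT(\psi_{*})\chi_{*}=0,$ so $\cT(\psi_{*})\cX^{5}$ is a proper subspace of $\cX^{3}.$ Since $\mathcal{M}_{\tau,s}$ is onto, this subspace and $F(\psi_{*})$ together span $\cX^{3}.$ Hence $F(\psi_{*})\notin\cT(\psi_{*})\cX^{5}.$

Any solution of $\cT(\psi_{*})\chi=F(\psi_{*})$ in $H_{0}^{5}$ would give one in $\cX^{5},$ by averaging over the translations and taking the odd part. So there is no such solution. Finally, a solution of \eqref{vorticity}--\eqref{balance} on $[0,T]$ must satisfy \eqref{omega} at $t=0,$ so none has initial value $\psi_{*}.$
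\end{proof}

\section{Discussion}\label{discussionSection}

The obstruction in Theorem \ref{nonexistenceTheorem} also affects nearby data. The range of $\cT(\psi_{*})$ is closed, so there is a bounded functional on $H_{0}^{3}$ which vanishes on it and equals one at $F(\psi_{*}).$ Applying this functional to \eqref{omega} and using Lemma \ref{cancellationLemma}, we find
\[
\|\chi\|_{5}\geq\frac{c}{\|\psi-\psi_{*}\|_{5}}
\]
for all nondegenerate $\psi$ near $\psi_{*}.$ Such states accumulate at $\psi_{*}$ by Theorem \ref{genericTheorem}. The divergent velocity is thus unbounded on a bounded set of data for which \eqref{three} holds uniformly. In the example we may even arrange $A-S>2/3$ everywhere.

The example has strong cyclonic shear and a strongly nonuniform mean stratification. Theorem \ref{genericTheorem} shows that some horizontal contrast is necessary. We have not determined whether degenerate admissible states exist when $h$ is constant, or whether a solution with nondegenerate data can reach such a state in finite time.

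Our theorems concern the isentropic form of the equations in a periodic box. If $h$ and the data are even in $z,$ then so is the solution, by uniqueness. It then satisfies $\partial_{z}M=0$ at $z=0$ and $z=\pi,$ and describes flow between flat isentropic lids. The balance equations in height coordinates are a different truncation of the primitive equations, and we have not treated them here.

\end{document}
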